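\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\renewcommand\S{\mathcal{S}}
\newcommand\V{\mathcal{V}}
\newcommand\W{\mathcal{W}}
\newcommand\Lb{\mathcal{L}_{\beta}}
\newcommand\ev[2]{\langle#1,#2\rangle}
\newcommand\ct{\mathbin{\widehat{\otimes}}}
\newcommand\cM{[\mathrm{M}]}
\newcommand\cSq{[\mathrm{Sq}]}
\newcommand\cN{[\mathrm{N}]}
\newcommand\cNs{[\mathrm{N}^{*}]}
\newcommand\cI{[\mathrm{I}]}
\newcommand\cK{[\mathrm{K}]}
\newcommand\cC{[\mathrm{C}]}

\begin{document}

\title[Sharp kernel theorems for Beurling-Bj\"orck spaces]{Sharp kernel theorems for Beurling-Bj\"orck type spaces}
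\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove kernel theorems for Beurling-Bj\"orck type spaces whose weights need not be moderate. In particular, the classical spaces $\S^{(\omega)}_{(\eta)}$ and $\S^{\{\omega\}}_{\{\eta\}}$ are nuclear and satisfy the kernel theorem without the subadditivity condition $(\alpha)$. For moderate weight function systems we find necessary and sufficient conditions, both for nuclearity and for the kernel theorem.
\end{abstract}

\maketitle

\section{Introduction}

A kernel theorem identifies the continuous linear mappings between two function spaces with generalized functions of two groups of variables. For spaces defined by the simultaneous decay of a function and its Fourier transform, such theorems and the nuclearity behind them have been obtained under successively weaker hypotheses \cite{BJOS,DNV1,DNV2,NV}. The most general result known to us is due to Neyt and Vindas \cite[Theorem 4.1]{NV}; see \cite{DN} for a recent use of it. It requires the weights to be moderate, to be stable under squaring, and to have integrable quotients.

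In this article we show that the first requirement can be dropped. We also determine exactly what has to replace the other two when the first is kept. We begin with the classical spaces \cite{Bjorck}. For a non-negative continuous function $\omega$ on $\R^{d}$, consider the conditions
\begin{itemize}
\item[$(\alpha)$] $\omega(x+y)\leq L(\omega(x)+\omega(y))+C$ for some $L,C>0$ and all $x,y\in\R^{d}$;
\item[$(\gamma_{1})$] $e^{-h\omega}\in L^{1}(\R^{d})$ for some $h>0$;
\item[$\{\gamma_{1}\}$] $e^{-h\omega}\in L^{1}(\R^{d})$ for every $h>0$.
\end{itemize}
The last two follow from the usual conditions $(\gamma)$: $\log|x|=O(\omega(x))$ and $\{\gamma\}$: $\log|x|=o(\omega(x))$, respectively. Given a second such function $\eta$, the Fr\'echet space $\S^{(\omega)}_{(\eta)}$ (the $(LB)$-space $\S^{\{\omega\}}_{\{\eta\}}$) is formed by the tempered distributions $\varphi$ for which $\varphi e^{h\eta}$ and $\widehat{\varphi}e^{h\omega}$ are bounded continuous functions for all (for some) $h>0$. As in this definition, statements for the Roumieu case $\{\:\}$ follow in parentheses those for the Beurling case $(\:)$, and $[\:]$ stands for either case. We write $(\omega_{1}\oplus\omega_{2})(x_{1},x_{2})=\omega_{1}(x_{1})+\omega_{2}(x_{2})$.

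\begin{theorem}\label{t:classical}
Let $\omega_{j},\eta_{j}$ be non-negative continuous functions on $\R^{d_{j}}$, $j=1,2$. Put $E_{j}=\S^{[\omega_{j}]}_{[\eta_{j}]}(\R^{d_{j}})$ and $E_{12}=\S^{[\omega_{1}\oplus\omega_{2}]}_{[\eta_{1}\oplus\eta_{2}]}(\R^{d_{1}+d_{2}})$.
\begin{itemize}
\item[$(a)$] If the four functions satisfy $[\gamma_{1}]$, then $E_{1}$ and $E_{2}$ are nuclear, and there are canonical isomorphisms of locally convex spaces
\begin{align}
E_{12}&\cong E_{1}\ct E_{2}\cong\Lb(E_{1}',E_{2}),\label{eq:kernel}\\
E_{12}'&\cong E_{1}'\ct E_{2}'\cong\Lb(E_{1},E_{2}').\label{eq:kerneldual}
\end{align}
\item[$(b)$] Suppose that the four functions are unbounded and satisfy $(\alpha)$, and that $E_{1},E_{2}\neq\{0\}$. If every mapping in $\mathcal{L}(E_{1},E_{2}')$ has a kernel in $E_{12}'$, then the four functions satisfy $[\gamma_{1}]$.
\end{itemize}
\end{theorem}

Duals carry the strong topology, $\Lb$ refers to uniform convergence on bounded sets, and an isomorphism involving $\ct$ is asserted for both the $\pi$- and the $\varepsilon$-topology.

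Part $(a)$ was known under $(\alpha)$ and $[\gamma]$; see \cite[Theorem 1.1]{DNV1} for nuclearity and \cite[Theorem 1.1]{NV} for the isomorphisms. Condition $(\alpha)$ forces polynomial growth and rules out strong oscillation. Theorem \ref{t:classical} covers, for instance, $\eta(x)=e^{|x|}$ and $\omega(\xi)=|\xi|^{1/2}$, where the space contains compactly supported functions. It also covers all continuous weights that satisfy $[\gamma]$ and are $o(|x|^{2})$, where the space contains the Gaussians.

Our main results concern weight function systems $\W=\{w^{\lambda}\}$ and $\V=\{v^{\lambda}\}$, for which \cite{NV} assumes the conditions $\cM$, $\cSq$, and $\cN$ recalled below. Theorem \ref{t:kernel} needs neither $\cM$ nor $\cSq$. For unbounded systems satisfying $\cM$ and a non-trivial space $\S^{[\V]}_{[\W]}$, we obtain two characterizations. The space is nuclear precisely when the phase space weights $\max\{w^{\lambda}(x),v^{\lambda}(\xi)\}$ satisfy $\cN$ (Theorem \ref{t:nuclear}). It satisfies the kernel theorem precisely when $\V$ and $\W$ satisfy $\cN$ and these phase space weights are equivalent to the products $w^{\lambda}(x)v^{\lambda}(\xi)$ (Theorem \ref{t:converse}). The latter condition is strictly weaker than $\cSq$. The two properties are different: for the Fourier invariant spaces given by a weight sequence, they amount to Komatsu's conditions $(M.2)'$ and $(M.2)$, respectively.

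The proofs in \cite{DNV1,NV} use the short-time Fourier transform, following \cite{GZ}. Without $\cM$ the spaces need not be translation invariant, and this method is no longer available. We estimate approximation numbers instead, by means of the time-frequency limiting operators familiar from uncertainty principles \cite{AB,DS}, and we derive the kernel theorem from bounds on partial Fourier transforms.

Section \ref{sec:weights} introduces the conditions on weight function systems. Section \ref{sec:spaces} deals with nuclearity, except for one implication that is proved in Appendix \ref{app}. The kernel theorems and their converses are established in Section \ref{sec:kernel}.

\section{Weight function systems}\label{sec:weights}

As in \cite{NV}, a \emph{weight function system} on $\R^{d}$ is a family $\W=\{w^{\lambda}:\lambda>0\}$ of continuous functions $\R^{d}\to[1,\infty)$ with $w^{\lambda}\leq w^{\mu}$ for $\mu\leq\lambda$.

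To treat both cases at once, we say that a statement holds \emph{for $\mu\ll\lambda$} if it holds with the quantifiers
\[ \forall\lambda~\exists\mu\leq\lambda\qquad(\forall\mu~\exists\lambda\geq\mu). \]
A statement about a single index holds \emph{eventually} if it holds for all sufficiently small (large) values of that index. All our statements about pairs of indices remain true when $\lambda$ increases or $\mu$ decreases. Hence finitely many of them can be imposed simultaneously, and they can be arranged in chains $\mu\ll\nu\ll\lambda$, where one starts from $\lambda$ (from $\mu$) and chooses the other indices in turn. For the same reason, a statement that holds eventually may be assumed at every index of a chain. The letter $C$ denotes positive constants, which may depend on the indices and change from line to line.

We write $|A|$ for the Lebesgue measure of $A$. The following conditions on $\W$ will be used.
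\begin{itemize}
\item[$\cM$] $w^{\lambda}(x+y)\leq Cw^{\mu}(x)w^{\mu}(y)$ for $\mu\ll\lambda$;
\item[$\cSq$] $(w^{\lambda})^{2}\leq Cw^{\mu}$ for $\mu\ll\lambda$;
\item[$\cN$] $w^{\lambda}/w^{\mu}\in L^{1}$ for $\mu\ll\lambda$;
\item[$\cNs$] $w^{\lambda}(x)\,|\{w^{\mu}\leq t\}|\leq C\max\{t,w^{\mu}(x)\}$, uniformly in $x$ and $t>0$, for $\mu\ll\lambda$;
\item[$\cI$] $1/w^{\lambda}\in L^{1}$ eventually;
\item[$\cC$] for $\mu\ll\lambda$: for each $\varepsilon>0$ there is $C_{\varepsilon}$ with $w^{\lambda}\leq C_{\varepsilon}+\varepsilon w^{\mu}$.
\end{itemize}
The first three are equivalent to the conditions of the same name in \cite{NV}. We call $\W$ \emph{unbounded} if $w^{\lambda}$ is unbounded eventually; this follows from $\cI$.

Two systems $\W$ and $\V$, possibly in different dimensions, give rise to the systems $\W\otimes\V$ and $\W\vee\V$ formed by the functions $w^{\lambda}(x)v^{\lambda}(\xi)$ and
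\[ m^{\lambda}(x,\xi)=\max\{w^{\lambda}(x),v^{\lambda}(\xi)\}, \]
respectively. We say that the pair $(\W,\V)$ satisfies $\cK$ if these two systems are equivalent, that is,
\begin{itemize}
\item[$\cK$] $w^{\lambda}(x)v^{\lambda}(\xi)\leq C\max\{w^{\mu}(x),v^{\mu}(\xi)\}$ for $\mu\ll\lambda$.
\end{itemize}

\begin{lemma}\label{l:conditions}
Let $\W$ and $\V$ be weight function systems.
\begin{itemize}
\item[$(a)$] $\cNs$ implies $\cN$, and $\cN$ implies $\cI$.
\item[$(b)$] If $\W\vee\V$ satisfies $\cN$, so do $\W$ and $\V$. The converse holds if $(\W,\V)$ satisfies $\cK$.
\item[$(c)$] If $\W$ and $\V$ satisfy $\cSq$, then $(\W,\V)$ satisfies $\cK$. If they also satisfy $\cI$, then $\W\vee\V$ satisfies $\cNs$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Put $N_{\mu}(t)=|\{w^{\mu}\leq t\}|$ and take $\mu\ll\nu\ll\lambda$ according to $\cNs$. Given $x$, set $t=w^{\mu}(x)$ and $s=\sup\{w^{\nu}(y):w^{\mu}(y)\leq t\}$. Then $sN_{\mu}(t)\leq Ct$, $N_{\mu}(t)\leq N_{\nu}(s)$, and $w^{\lambda}(x)N_{\nu}(s)\leq Cs$. Therefore
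\[ w^{\lambda}(x)N_{\mu}(w^{\mu}(x))^{2}\leq Cw^{\mu}(x). \]
The set $\{x:N_{\mu}(w^{\mu}(x))\leq r\}$ is a nested union of sublevel sets of measure at most $r$, so its measure is at most $r$. It follows that $|\{w^{\lambda}/w^{\mu}>\varepsilon\}|\leq C\varepsilon^{-1/2}$. Since $w^{\lambda}/w^{\mu}\leq1$, this quotient is integrable. The second implication holds because $w^{\lambda}\geq1$.

$(b)$ For $|\xi|\leq1$ we have $w^{\lambda}(x)/w^{\mu}(x)\leq Cm^{\lambda}(x,\xi)/m^{\mu}(x,\xi)$, and $\V$ is treated in the same way. Conversely, $\cK$ gives $m^{\lambda}/m^{\mu}\leq C(w^{\lambda}/w^{\nu})\otimes(v^{\lambda}/v^{\nu})$ for $\mu\ll\nu\ll\lambda$.

$(c)$ For $\mu\ll\lambda$ we have $(m^{\lambda})^{3}\leq Cm^{\mu}$, and $\cK$ follows from $w^{\lambda}\otimes v^{\lambda}\leq(m^{\lambda})^{2}$. Under $\cI$, Chebyshev's inequality yields
\[ |\{m^{\mu}\leq t\}|\leq|\{w^{\lambda}\leq Ct^{1/3}\}|\,|\{v^{\lambda}\leq Ct^{1/3}\}|\leq Ct^{2/3}. \]
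Multiplying by $m^{\lambda}\leq C(m^{\mu})^{1/3}$, we obtain $\cNs$.
\end{proof}

\begin{lemma}\label{l:C}
If $(\W,\V)$ satisfies $\cK$ and $\V$ is unbounded, then $\W$ satisfies $\cC$. If $\W_{1}$ and $\W_{2}$ satisfy $\cC$, so does $\W_{1}\otimes\W_{2}$.
\end{lemma}

\begin{proof}
By $\cK$, $w^{\lambda}(x)\leq C(w^{\mu}(x)+v^{\mu}(\xi))/v^{\lambda}(\xi)$, and it suffices to choose $\xi$ with $v^{\lambda}(\xi)\geq C/\varepsilon$. For the second assertion, take $w_{1}^{\lambda}\leq C_{1}+\varepsilon w_{1}^{\mu}$ and then $C_{1}w_{2}^{\lambda}\leq C_{2}+\varepsilon w_{2}^{\mu}$. This gives $w_{1}^{\lambda}\otimes w_{2}^{\lambda}\leq C_{2}+2\varepsilon\,w_{1}^{\mu}\otimes w_{2}^{\mu}$.
\end{proof}

\begin{remark}\label{r:classical}
The system $\W_{\omega}=\{e^{\omega/\lambda}:\lambda>0\}$ always satisfies $\cSq$. It satisfies $\cM$ if and only if $\omega$ satisfies $(\alpha)$, and $\cI$ if and only if $\omega$ satisfies $[\gamma_{1}]$. Moreover, $\W_{\omega_{1}}\otimes\W_{\omega_{2}}=\W_{\omega_{1}\oplus\omega_{2}}$.
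\end{remark}

\section{The Beurling-Bj\"orck spaces}\label{sec:spaces}

We use the Fourier transform $\mathcal{F}\varphi(\xi)=\widehat{\varphi}(\xi)=\int\varphi(t)e^{-2\pi i\xi\cdot t}dt$ and write $\|\varphi\|_{w}=\sup|\varphi|w$ and $\check{\varphi}(t)=\varphi(-t)$. Let $\V$ and $\W$ be weight function systems on $\R^{d}$. We denote by $X_{\lambda}$ the Banach space of all $\varphi\in\S'(\R^{d})$ such that $\varphi$ and $\widehat{\varphi}$ are continuous and
\[ \|\varphi\|_{\lambda}=\|\varphi\|_{w^{\lambda}}+\|\widehat{\varphi}\|_{v^{\lambda}}<\infty. \]
The \emph{Beurling-Bj\"orck spaces} are
\[ \S^{(\V)}_{(\W)}=\varprojlim_{\lambda\to0^{+}}X_{\lambda},\qquad\S^{\{\V\}}_{\{\W\}}=\varinjlim_{\lambda\to\infty}X_{\lambda}, \]
and we abbreviate $E=\S^{[\V]}_{[\W]}$ in this section. The Fourier transform maps $E$ isomorphically onto $\S^{[\check{\W}]}_{[\V]}$, where $\check{\W}=\{\check{w}^{\lambda}\}$.

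In the Roumieu case $E$ is regular. Indeed, a bounded subset of $E$ lies in the closure of a ball of some $X_{\lambda}$ \cite[Section 29.5]{Kothe}, and closed balls of $X_{\lambda}$ are closed in $E$ because point evaluations of $\varphi$ and $\widehat{\varphi}$ are continuous.

The main result of this section is the following criterion. Its first part involves no regularity of the weights.

\begin{theorem}\label{t:nuclear}
Let $\V$ and $\W$ be weight function systems on $\R^{d}$.
\begin{itemize}
\item[$(a)$] If $\W\vee\V$ satisfies $\cNs$, then $\S^{[\V]}_{[\W]}$ is nuclear.
\item[$(b)$] Suppose that $\V$ and $\W$ satisfy $\cM$ and that $\S^{[\V]}_{[\W]}\neq\{0\}$. Then $\S^{[\V]}_{[\W]}$ is nuclear if and only if $\W\vee\V$ satisfies $\cN$.
\end{itemize}
\end{theorem}

By Lemma \ref{l:conditions}, this contains \cite[Theorem 3.2]{NV}, where $\cM$ and $\cSq$ are both assumed. The necessity in $(b)$ is shown in Appendix \ref{app}. For the other assertions it suffices to prove that the inclusion $X_{\mu}\to X_{\lambda}$ is nuclear for $\mu\ll\lambda$. We denote by $a_{k}(S)$ the distance from an operator $S$ to the operators of rank less than $k$. An operator between Banach spaces is nuclear if $\sum a_{k}(S)<\infty$, and also if it is a product of two absolutely summing operators \cite[Sections 8.4 and 3.3]{Pietsch}.

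\begin{proof}[Proof of Theorem \ref{t:nuclear}$(a)$]
By Lemma \ref{l:conditions}, $\V$ and $\W$ satisfy $\cN$. Take $\mu\ll\nu\ll\lambda$ such that $w^{\nu}/w^{\mu},v^{\nu}/v^{\mu}\in L^{1}$ and
\begin{equation}\label{eq:Nstar}
m^{\lambda}(z)\,|\{m^{\nu}\leq t\}|\leq C\max\{t,m^{\nu}(z)\},\qquad z\in\R^{2d},\ t>0.
\end{equation}
In particular, $X_{\mu}\subseteq L^{2}$ continuously. We claim that for each large $n$ there is a closed subspace of $X_{\mu}$, of codimension at most $4n$, on which
\begin{equation}\label{eq:gelfand}
\|\varphi\|_{\lambda}\leq Cn^{-1/2}\|\varphi\|_{\mu},
\end{equation}
with $C$ independent of $n$.

The sublevel sets of $m^{\nu}$ have finite measure by \eqref{eq:Nstar}. Put
\[ t=\inf\{s:|\{m^{\nu}\leq s\}|\geq n\},\qquad A=\{w^{\nu}<t\},\qquad B=\{v^{\nu}<t\}. \]
Then $|A||B|\leq n\leq|\{m^{\nu}\leq t\}|$. For large $n$ both $A$ and $B$ contain $[0,1]^{d}$, so that $1\leq|A|,|B|\leq n$. The operator $P\varphi=1_{B}\mathcal{F}(1_{A}\varphi)$ on $L^{2}$ has Hilbert-Schmidt norm $(|A||B|)^{1/2}\leq\sqrt{n}$. Hence at most $4n$ of its singular values exceed $1/2$, and there is a closed subspace $L\subseteq L^{2}$ of codimension at most $4n$ on which $\|P\varphi\|_{L^{2}}\leq\frac{1}{2}\|\varphi\|_{L^{2}}$.

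Let $\varphi\in L\cap X_{\mu}$ with $\|\varphi\|_{\mu}\leq1$. Outside $A$ we have $|\varphi|\leq t^{-1}w^{\nu}/w^{\mu}$, and outside $B$ we have $|\widehat{\varphi}|\leq t^{-1}v^{\nu}/v^{\mu}$. Thus the $L^{1}$- and $L^{2}$-norms of $1_{A^{c}}\varphi$ and $1_{B^{c}}\widehat{\varphi}$ are at most $C/t$. From
\[ \widehat{\varphi}=1_{B^{c}}\widehat{\varphi}+1_{B}\mathcal{F}(1_{A^{c}}\varphi)+P\varphi \]
we get $\|\varphi\|_{L^{2}}\leq C/t+\frac{1}{2}\|\varphi\|_{L^{2}}$, and so $\|\varphi\|_{L^{2}}\leq C/t$. Consequently,
\[ \|\varphi\|_{L^{\infty}}\leq\|\widehat{\varphi}\|_{L^{1}}\leq|B|^{1/2}\|\widehat{\varphi}\|_{L^{2}}+C/t\leq C\sqrt{n}/t. \]
Since $v^{\nu}(0)<t$, inequality \eqref{eq:Nstar} at $z=(x,0)$ gives $nw^{\lambda}(x)\leq C\max\{t,w^{\nu}(x)\}$. Therefore
\[ \|\varphi\|_{w^{\lambda}}\leq Cn^{-1}\max\{t\|\varphi\|_{L^{\infty}},\|\varphi\|_{w^{\nu}}\}\leq Cn^{-1/2}. \]
The same argument bounds $\|\widehat{\varphi}\|_{v^{\lambda}}$, which proves the claim.

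We now apply the claim along a chain with six links and intersect the resulting subspaces. For $\mu\ll\lambda$ and large $n$, this produces a closed subspace of $X_{\mu}$ of codimension $k\leq24n$ on which $\|\varphi\|_{\lambda}\leq Cn^{-3}\|\varphi\|_{\mu}$. By Auerbach's lemma, it is the kernel of a projection $Q$ of rank $k$ with $\|Q\|\leq k+1$. The inclusion $S:X_{\mu}\to X_{\lambda}$ then satisfies $a_{24n+1}(S)\leq\|S-SQ\|\leq Cn^{-2}$, so it is nuclear.
\end{proof}

When $\cM$ holds we can use the short-time Fourier transform. For $z=(x,\xi)$, put
\[ \pi(z)\psi(t)=e^{2\pi i\xi\cdot t}\psi(t-x),\qquad V_{\check{\psi}}\varphi(z)=\int_{\R^{d}}\varphi(t)\overline{\pi(z)\check{\psi}(t)}\,dt. \]
We call $\psi\in E$ a \emph{window} if, eventually, $\psi w^{\lambda}$ and $\widehat{\psi}v^{\lambda}$ decay faster than every negative power. Windows belong to $\S(\R^{d})$ by \cite[Corollary 2.2]{CKL}. The constructions in the next lemma are taken from \cite{DNV1,NV}.

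\begin{lemma}\label{l:windows}
Let $\V$ and $\W$ satisfy $\cM$, and let $E\neq\{0\}$.
\begin{itemize}
\item[$(a)$] There are windows $\psi,\gamma$ with $(\gamma,\check{\psi})_{L^{2}}=1$. There is also a window with $\widehat{\psi}(0)=1$, and one with $\psi(k)=\delta_{k,0}$ for all $k\in\Z^{d}$.
\item[$(b)$] If $\psi$ is a window, then, for $\mu\ll\lambda$,
\[ \|\pi(z)\psi\|_{\lambda}\leq Cm^{\mu}(z),\qquad m^{\lambda}(z)|V_{\check{\psi}}\varphi(z)|\leq C\|\varphi\|_{\mu},\qquad z\in\R^{2d},\ \varphi\in X_{\mu}. \]
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Take $\varphi\in E\setminus\{0\}$ and $\chi\in\D(\R^{d})$ with $\varphi*\chi\neq0$. The function $\psi=(\varphi*\chi)\widehat{\chi}$ is non-zero because $\widehat{\chi}$ is real analytic. Its Fourier transform is $(\widehat{\varphi}\widehat{\chi})*\check{\chi}$, so $\cM$ shows that $\psi$ is a window. By $\cM$, every $\pi(z)\psi$ is a window too. As $V_{\check{\psi}}\psi\neq0$, a multiple of one of them serves as $\gamma$. The normalizations $\widehat{\psi}(0)=1$ and $\psi(0)=1$ are reached in the same way. In the latter case, multiply $\psi$ by $\prod_{l=1}^{d}\sin(\pi t_{l})/(\pi t_{l})$. This convolves $\widehat{\psi}$ with the indicator function of a cube, and so again gives a window.

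$(b)$ By $\cM$, $\|\pi(z)\psi\|_{\lambda}\leq C(w^{\mu}(x)\|\psi\|_{w^{\mu}}+v^{\mu}(\xi)\|\widehat{\psi}\|_{v^{\mu}})$. The definition of $V_{\check{\psi}}$ and Parseval's formula give
\begin{equation}\label{eq:STFT}
|V_{\check{\psi}}\varphi(x,\xi)|\leq\min\{(|\varphi|*|\psi|)(x),(|\widehat{\varphi}|*|\widehat{\psi}|)(\xi)\}.
\end{equation}
The second estimate now follows from $\cM$, since $\psi w^{\mu},\widehat{\psi}v^{\mu}\in L^{1}$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{t:nuclear}$(b)$]
Choose windows with $(\gamma,\check{\psi})_{L^{2}}=1$. Take $\mu\ll\kappa\ll\nu\ll\lambda$ such that
\[ \|\pi(z)\gamma\|_{\lambda}\leq Cm^{\nu}(z),\qquad m^{\nu}/m^{\kappa}\in L^{1}, \]
and such that the functionals $u_{z}(\varphi)=m^{\kappa}(z)V_{\check{\psi}}\varphi(z)$ form a bounded subset of $X_{\mu}'$. By Lemma \ref{l:conditions} we may assume $X_{\mu}\subseteq L^{2}$. The inversion formula $\varphi=\int V_{\check{\psi}}\varphi(z)\pi(z)\gamma\,dz$ \cite[Corollary 3.2.3]{Grochenig} then applies to $\varphi\in X_{\mu}$. Since $V_{\check{\psi}}\varphi\in L^{1}$, the formula and its Fourier transform hold pointwise. Hence
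\[ \|\varphi\|_{\lambda}\leq C\int_{\R^{2d}}|u_{z}(\varphi)|\frac{m^{\nu}(z)}{m^{\kappa}(z)}\,dz. \]
Thus $X_{\mu}\to X_{\lambda}$ is absolutely summing for $\mu\ll\lambda$. Composing two such inclusions completes the proof.
\end{proof}

\begin{remark}
The following examples are of Beurling type, with $d=1$ and $v^{\lambda}(\xi)=(1+|\xi|)^{1/\lambda}$.

$(i)$ It is not enough that $\V$ and $\W$ separately satisfy $\cM$ and $\cN$. Both conditions hold for $w^{\lambda}(x)=e^{|x|}(1+|x|)^{1/\lambda}$, and $\D(\R)\subseteq E$. However, $m^{\lambda}/m^{\mu}\geq(1+|x|)^{-1/\mu}$ on the set where $1+|\xi|\leq e^{\mu|x|}$. So $\W\vee\V$ fails $\cN$, and $E$ is not nuclear.

$(ii)$ One cannot replace $\cNs$ by $\cN$ in Theorem \ref{t:nuclear}$(a)$. Let $s\geq0$ be continuous and integrable, with $\max_{|x-n|\leq1/2}s(x)=s(n)=e^{n}$ for all integers $n\geq1$. Put $w^{\lambda}=v^{\lambda}+s$. Then $\W\vee\V$ satisfies $\cN$. If $\chi\in\D(-1/2,1/2)$ and $\chi(0)=1$, the functions $e^{-n}\chi(\cdot-n)$ form a bounded sequence in $E$ with mutual distances at least $1$ in every $X_{\lambda}$. So $E$ is not even a Montel space.
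\end{remark}

We close this section with a compactness property needed below.

\begin{lemma}\label{l:compact}
Let $\V$ and $\W$ satisfy $\cI$ and $\cC$. Then the inclusion $X_{\mu}\to X_{\lambda}$ is compact for $\mu\ll\lambda$, so that $E$ is an $(FS)$-space (a $(DFS)$-space). In particular, a bounded sequence in $X_{\mu}$ that converges pointwise also converges in $X_{\lambda}$.
\end{lemma}

\begin{proof}
Let $(\varphi_{n})$ be bounded in $X_{\mu}$. The sequences $(\varphi_{n})$ and $(\widehat{\varphi}_{n})$ are dominated by the integrable functions $C/w^{\mu}$ and $C/v^{\mu}$, and hence both are equicontinuous. Along a subsequence both converge pointwise. By dominated convergence they converge in $L^{1}$, and therefore uniformly. This subsequence is Cauchy in $X_{\lambda}$, because $\cC$ gives
\[ \|\varphi\|_{\lambda}\leq C_{\varepsilon}(\|\varphi\|_{L^{\infty}}+\|\widehat{\varphi}\|_{L^{\infty}})+\varepsilon\|\varphi\|_{\mu}. \qedhere \]
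\end{proof}

\section{The kernel theorems}\label{sec:kernel}

In this section $\V_{j}$ and $\W_{j}$ are weight function systems on $\R^{d_{j}}$, $j=1,2$, and
\[ E_{j}=\S^{[\V_{j}]}_{[\W_{j}]}(\R^{d_{j}}),\qquad E_{12}=\S^{[\V_{1}\otimes\V_{2}]}_{[\W_{1}\otimes\W_{2}]}(\R^{d_{1}+d_{2}}). \]
Their defining Banach spaces are denoted by $X_{j,\lambda}$ and $X_{12,\lambda}$, and all the norms by $\|\cdot\|_{\lambda}$. We say that \emph{the kernel theorem holds} if the canonical mappings give the isomorphisms \eqref{eq:kernel} and \eqref{eq:kerneldual}.

\begin{theorem}\label{t:kernel}
Suppose that the pairs $(\W_{1},\V_{2})$ and $(\W_{2},\V_{1})$ satisfy $\cK$, that the four systems satisfy $\cI$, and that $E_{1}$ or $E_{2}$ is nuclear. Then the kernel theorem holds.

In particular, $E_{1}$ and $E_{2}$ are nuclear and the kernel theorem holds in each of the following cases.
\begin{itemize}
\item[$(a)$] The two pairs satisfy $\cK$, and $\W_{j}\vee\V_{j}$ satisfies $\cNs$ for $j=1,2$.
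\item[$(b)$] The four systems satisfy $\cSq$ and $\cI$ (for instance, $\cSq$ and $\cN$).
\end{itemize}
\end{theorem}

Case $(b)$ already gives \cite[Theorem 4.1]{NV} without the hypothesis $\cM$. If $\cM$ does hold, the conditions $\cK$ and $\cI$ are necessary, even for the tensor product of two functionals to be defined.

\begin{theorem}\label{t:converse}
Suppose that the four systems are unbounded and satisfy $\cM$, and that $E_{1},E_{2}\neq\{0\}$.
\begin{itemize}
\item[$(a)$] Assume that for all $u_{j}\in E_{j}'$ the functional $u_{1}\otimes u_{2}$ on $E_{1}\otimes E_{2}$ extends to an element of $E_{12}'$. Then the pairs $(\W_{1},\V_{2})$ and $(\W_{2},\V_{1})$ satisfy $\cK$, and the four systems satisfy $\cI$.
\item[$(b)$] The spaces $E_{1}$ and $E_{2}$ are nuclear and the kernel theorem holds if and only if these two pairs satisfy $\cK$ and $\W_{j}\vee\V_{j}$ satisfies $\cN$ for $j=1,2$.
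\item[$(c)$] If $\V_{1}=\V_{2}=\V$ and $\W_{1}=\W_{2}=\W$, the following are equivalent:
\begin{itemize}
\item[$(i)$] the kernel theorem holds;
\item[$(ii)$] $E_{12}\cong E_{1}\ct_{\pi}E_{2}$ canonically;
\item[$(iii)$] $\V$ and $\W$ satisfy $\cN$, and $(\W,\V)$ satisfies $\cK$.
\end{itemize}
\end{itemize}
\end{theorem}

In view of Remark \ref{r:classical}, Theorem \ref{t:classical} follows from Theorem \ref{t:kernel}$(b)$ and from Theorem \ref{t:converse}$(a)$ applied to mappings of rank one. For moderate systems, the results above decide the validity of the kernel theorem when the four systems satisfy $\cSq$, when one of the two spaces is nuclear, and when the two pairs of systems coincide. We do not settle the remaining case of two different non-nuclear spaces.

\subsection{The proof of Theorem \ref{t:kernel}}

We need the following classical facts; see \cite[Chapter II]{Grothendieck} and \cite[Chapter 50]{Treves}. If $E_{1}$ and $E_{2}$ are both $(FS)$-spaces or both $(DFS)$-spaces, and one of them is nuclear, then the $\pi$- and $\varepsilon$-topologies agree on $E_{1}\otimes E_{2}$ and on $E_{1}'\otimes E_{2}'$, and canonically
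\begin{equation}\label{eq:abstract}
E_{1}\ct E_{2}\cong\Lb(E_{1}',E_{2}),\qquad(E_{1}\ct E_{2})'\cong E_{1}'\ct E_{2}'\cong\Lb(E_{1},E_{2}').
\end{equation}

Assume the hypotheses of the first assertion of Theorem \ref{t:kernel}. By Lemma \ref{l:C}, the four systems, as well as $\V_{1}\otimes\V_{2}$ and $\W_{1}\otimes\W_{2}$, satisfy $\cI$ and $\cC$. Thus Lemma \ref{l:compact} applies to $E_{1}$, $E_{2}$, and $E_{12}$. The following estimate is the main step.

\begin{lemma}\label{l:slices}
For $\mu\ll\lambda$ the following holds. If $F\in X_{12,\mu}$, then $F(\cdot,x_{2})\in X_{1,\lambda}$ for all $x_{2}$. For each $u\in X_{1,\lambda}'$, the function $T_{F}u(x_{2})=\ev{u}{F(\cdot,x_{2})}$ belongs to $X_{2,\lambda}$, and
\[ \|T_{F}u\|_{\lambda}\leq C\|u\|\,\|F\|_{\mu}. \]
\end{lemma}

\begin{proof}
Take $\mu\ll\nu\ll\lambda$, with $\cK$ for the pair of indices $\mu\ll\nu$ and Lemma \ref{l:compact} for $\nu\ll\lambda$. Let $\|F\|_{\mu}\leq1$. By $\cI$, Fubini's theorem, and Fourier inversion, the partial Fourier transforms
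\begin{align*}
G(x_{1},\xi_{2})&=\int F(x_{1},x_{2})e^{-2\pi ix_{2}\cdot\xi_{2}}dx_{2}=\int\widehat{F}(\xi_{1},\xi_{2})e^{2\pi ix_{1}\cdot\xi_{1}}d\xi_{1},\\
H(\xi_{1},x_{2})&=\int F(x_{1},x_{2})e^{-2\pi ix_{1}\cdot\xi_{1}}dx_{1}=\int\widehat{F}(\xi_{1},\xi_{2})e^{2\pi ix_{2}\cdot\xi_{2}}d\xi_{2}
\end{align*}
are continuous functions. The first formula for $G$ bounds it by $C/w_{1}^{\mu}(x_{1})$, and the second one by $C/v_{2}^{\mu}(\xi_{2})$. The same reasoning applies to $H$. Hence $\cK$ yields
\[ |G(x_{1},\xi_{2})|\leq\frac{C}{w_{1}^{\nu}(x_{1})v_{2}^{\nu}(\xi_{2})},\qquad|H(\xi_{1},x_{2})|\leq\frac{C}{v_{1}^{\nu}(\xi_{1})w_{2}^{\nu}(x_{2})}. \]
The Fourier transforms of $F(\cdot,x_{2})$ and $G(\cdot,\xi_{2})$ are $H(\cdot,x_{2})$ and $\widehat{F}(\cdot,\xi_{2})$, respectively. Therefore
\begin{equation}\label{eq:slices}
\|F(\cdot,x_{2})\|_{\nu}\leq C/w_{2}^{\nu}(x_{2}),\qquad\|G(\cdot,\xi_{2})\|_{\nu}\leq C/v_{2}^{\nu}(\xi_{2}).
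\end{equation}

By Lemma \ref{l:compact}, the mapping $x_{2}\mapsto F(\cdot,x_{2})$ is continuous with values in $X_{1,\lambda}$, and by \eqref{eq:slices} it is Bochner integrable. Evaluation at points shows that
\[ \int F(\cdot,x_{2})e^{-2\pi ix_{2}\cdot\xi_{2}}dx_{2}=G(\cdot,\xi_{2})\quad\text{in }X_{1,\lambda}. \]
So $T_{F}u$ is continuous and integrable, with Fourier transform $\xi_{2}\mapsto\ev{u}{G(\cdot,\xi_{2})}$. The asserted bound follows from \eqref{eq:slices}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kernel}]
By \eqref{eq:abstract}, we only have to show that $E_{1}\ct E_{2}\cong E_{12}$. We have $\|\varphi_{1}\otimes\varphi_{2}\|_{\lambda}\leq\|\varphi_{1}\|_{\lambda}\|\varphi_{2}\|_{\lambda}$, so the canonical bilinear mapping $E_{1}\times E_{2}\to E_{12}$ is continuous. In the Roumieu case we use here that separately continuous bilinear mappings between $(DFS)$-spaces are continuous \cite[Theorem 41.1]{Treves}. Since $E_{12}$ is complete, we obtain a continuous linear mapping $\iota:E_{1}\ct E_{2}\to E_{12}$.

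For $F\in E_{12}$, the functions $F(\cdot,x_{2})$ lie in $E_{1}$ by Lemma \ref{l:slices}, so $T_{F}u$ is defined for $u\in E_{1}'$. Let $B\subseteq E_{12}$ and $B'\subseteq E_{1}'$ be bounded. We check that
\[ \{T_{F}u:F\in B,\ u\in B'\} \]
is a bounded subset of $E_{2}$. In the Beurling case $B'$ is equicontinuous. For every small $\lambda$, its elements thus have Hahn-Banach extensions that form a bounded subset of $X_{1,\lambda}'$, and Lemma \ref{l:slices} applies. In the Roumieu case $B$ is bounded in some $X_{12,\mu}$, the restrictions of the elements of $B'$ are bounded in every $X_{1,\lambda}'$, and the lemma applies again.

The spaces $E_{1}'$ and $E_{12}$ are bornological. Hence each $T_{F}:E_{1}'\to E_{2}$ is continuous, and so is
\[ T:E_{12}\to\Lb(E_{1}',E_{2}),\qquad F\mapsto T_{F}. \]
Moreover, $T$ is injective because $T_{F}\delta_{x_{1}}=F(x_{1},\cdot)$. On elementary tensors, and hence everywhere, $T\circ\iota$ agrees with the first isomorphism in \eqref{eq:abstract}. It follows that $T$ is bijective and that $\iota$ is a topological isomorphism, with inverse $(T\circ\iota)^{-1}\circ T$.

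In case $(a)$, condition $\cI$ follows from Lemma \ref{l:conditions} and nuclearity from Theorem \ref{t:nuclear}$(a)$. Case $(b)$ reduces to $(a)$ by Lemma \ref{l:conditions}$(c)$.
\end{proof}

\subsection{The proof of Theorem \ref{t:converse}}

\begin{proof}[Proof of $(a)$]
We first show that, for $\nu\ll\lambda$,
\begin{equation}\label{eq:cross}
\|\varphi_{1}\|_{\lambda}\|\varphi_{2}\|_{\lambda}\leq C\|\varphi_{1}\otimes\varphi_{2}\|_{\nu},\qquad\varphi_{j}\in E_{j}\setminus\{0\},
\end{equation}
where infinite values are allowed. Suppose not. Then there are $\varphi_{j,n}\in E_{j}$ such that $(\varphi_{1,n}\otimes\varphi_{2,n})_{n}$ is bounded in $E_{12}$ and $\|\varphi_{1,n}\|_{\lambda_{n}}\|\varphi_{2,n}\|_{\lambda_{n}}\geq n^{2}$, where $\lambda_{n}$ is constant ($\lambda_{n}\to\infty$). After moving a scalar from one factor to the other, we have $\|\varphi_{j,n}\|_{\lambda_{n}}\geq n$ for $j=1,2$. Then neither sequence has a bounded subsequence; in the Roumieu case this uses regularity. Applying Mackey's theorem twice, we find $u_{j}\in E_{j}'$ and a common subsequence along which $|\ev{u_{j}}{\varphi_{j,n}}|\to\infty$ for $j=1,2$. But then $u_{1}\otimes u_{2}$ is unbounded on a bounded subset of $E_{12}$, contrary to our assumption.

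Take $\mu\ll\nu\ll\lambda$ according to \eqref{eq:cross} and $\cM$. Choose windows $\psi_{j}\in E_{j}$ with $\psi_{1}(0)=\widehat{\psi}_{2}(0)=1$. Since
\[ \|\varphi_{1}\otimes\varphi_{2}\|_{\nu}=\|\varphi_{1}\|_{w_{1}^{\nu}}\|\varphi_{2}\|_{w_{2}^{\nu}}+\|\widehat{\varphi}_{1}\|_{v_{1}^{\nu}}\|\widehat{\varphi}_{2}\|_{v_{2}^{\nu}}, \]
the choice $\varphi_{1}=\psi_{1}(\cdot-x)$ in \eqref{eq:cross} gives
\begin{equation}\label{eq:test}
w_{1}^{\lambda}(x)\|\widehat{\varphi}_{2}\|_{v_{2}^{\lambda}}\leq C\big(w_{1}^{\mu}(x)\|\varphi_{2}\|_{w_{2}^{\nu}}+\|\widehat{\varphi}_{2}\|_{v_{2}^{\nu}}\big).
\end{equation}
For $\varphi_{2}=\pi(0,\xi)\psi_{2}$ we obtain $w_{1}^{\lambda}(x)v_{2}^{\lambda}(\xi)\leq C(w_{1}^{\mu}(x)+v_{2}^{\mu}(\xi))$. This is $\cK$ for $(\W_{1},\V_{2})$.

Next let $h=1_{\{|y|\leq R\}}/w_{2}^{\mu}$, $I_{R}=\int h$, and $\varphi_{2}=h*\psi_{2}\in E_{2}$. With constants independent of $R$,
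\[ \widehat{\varphi}_{2}(0)=I_{R},\qquad\|\widehat{\varphi}_{2}\|_{v_{2}^{\nu}}\leq CI_{R},\qquad\|\varphi_{2}\|_{w_{2}^{\nu}}\leq C\|\psi_{2}w_{2}^{\mu}\|_{L^{1}}. \]
So \eqref{eq:test} gives $w_{1}^{\lambda}(x)I_{R}\leq C(w_{1}^{\mu}(x)+I_{R})$. As $\W_{1}$ is unbounded, we can fix $x$ with $w_{1}^{\lambda}(x)\geq2C$. Then $I_{R}\leq w_{1}^{\mu}(x)$ for all $R$, and $\W_{2}$ satisfies $\cI$. The remaining assertions follow by interchanging the two factors and by applying the Fourier transform, both of which preserve the hypotheses.
\end{proof}

\begin{proof}[Proof of $(b)$]
The conditions are sufficient by Theorem \ref{t:nuclear}$(b)$, Lemma \ref{l:conditions}, and Theorem \ref{t:kernel}. They are necessary by Theorem \ref{t:nuclear}$(b)$ and part $(a)$.
\end{proof}

\begin{proof}[Proof of $(c)$]
The implication $(iii)\Rightarrow(i)$ follows from Lemma \ref{l:conditions}$(b)$ and part $(b)$, while $(i)\Rightarrow(ii)$ is trivial. Assume $(ii)$ and write $E=E_{1}=E_{2}$. Part $(a)$ gives $\cK$ and $\cI$. By Fourier symmetry, it remains to prove $\cN$ for $\W$.

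For $\nu\ll\lambda$ we have
\begin{equation}\label{eq:bilinear}
|\beta(F)|\leq C\|F\|_{\nu},\qquad F\in E\otimes E,
\end{equation}
uniformly over the continuous bilinear forms $\beta$ on $E\times E$ that are bounded by $\|\varphi_{1}\|_{\lambda}\|\varphi_{2}\|_{\lambda}$. In the Beurling case this is immediate from $(ii)$. In the Roumieu case, $\{F\in E\otimes E:\|F\|_{\nu}\leq1\}$ is bounded in $E\ct_{\pi}E$. Since $E$ is a $(DF)$-space, this set lies in the closed absolutely convex hull of $B\otimes B$ for some bounded $B\subseteq E$ \cite[Section 41.4]{Kothe}. By regularity $B$ is bounded in some $X_{\lambda}$, and \eqref{eq:bilinear} follows.

Take $\mu\ll\nu\ll\lambda$ according to $\cM$ and \eqref{eq:bilinear}, and a window with $\psi(k)=\delta_{k,0}$ on $\Z^{d}$. Let $x_{1},\dots,x_{n}$ be distinct points of $y+\Z^{d}$, where $y\in[0,1)^{d}$. We test \eqref{eq:bilinear} with the matrix $h_{kl}=e^{2\pi ikl/n}$, a device going back to Littlewood \cite{Littlewood}. Put
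\begin{align*}
\beta(\varphi_{1},\varphi_{2})&=n^{-3/2}\sum_{k,l=1}^{n}h_{kl}\,w^{\lambda}(x_{k})\varphi_{1}(x_{k})\,w^{\lambda}(x_{l})\varphi_{2}(x_{l}),\\
F&=\sum_{k,l=1}^{n}\overline{h_{kl}}\,\frac{\psi(\cdot-x_{k})}{w^{\mu}(x_{k})}\otimes\frac{\psi(\cdot-x_{l})}{w^{\mu}(x_{l})}.
\end{align*}
The matrix has operator norm $\sqrt{n}$ on $\ell^{2}_{n}$, so $\beta$ is admissible in \eqref{eq:bilinear}. By $\cM$ and the rapid decay of $\psi w^{\mu}$, we have $\|F\|_{w^{\nu}\otimes w^{\nu}}\leq C$. Furthermore, $\cM$ and $\cI$ give $\sum_{k}1/w^{\mu}(x_{k})\leq C\|1/w^{\nu}\|_{L^{1}}$, whence $\|\widehat{F}\|_{v^{\nu}\otimes v^{\nu}}\leq C$. These constants do not depend on $n$, $y$, or the points. Writing $\sigma=w^{\lambda}/w^{\mu}$, we conclude that
\[ n^{-3/2}\Big(\sum_{k=1}^{n}\sigma(x_{k})\Big)^{2}=\beta(F)\leq C. \]
Thus the $n$-th largest value of $\sigma$ on any finite subset of $y+\Z^{d}$ is at most $Cn^{-1/4}$. Summing fifth powers and integrating over $y$, we get $w^{\lambda}/w^{\mu}\in L^{5}$ for $\mu\ll\lambda$. H\"older's inequality along a chain with five links now gives $\cN$.
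\end{proof}

We end with two examples that separate the conditions.

\begin{remark}
Condition $\cK$ is strictly weaker than $\cSq$. Let
\[ w^{\lambda}(x)=\exp\big(|x|^{1/2}+|x|^{1/4}/\lambda\big),\qquad v^{\lambda}(\xi)=\exp\big(e^{|\xi|/\lambda}\big). \]
Both systems satisfy $\cM$ and $\cN$, but $\W$ fails $\cSq$. The space is non-trivial, since it contains every $\varphi$ whose Fourier transform is a compactly supported Gevrey function of order $3/2$. To verify $\cK$, put $\mu=\lambda/4$, $r=|x|^{1/4}$, and $s=e^{|\xi|/\lambda}$. We need
\[ r^{2}+r/\lambda+s\leq C+\max\{r^{2}+4r/\lambda,\,s^{4}\}. \]
This is clear if $s\leq r/\lambda$, and otherwise the left-hand side is at most $\lambda^{2}s^{2}+2s$. So the kernel theorem holds for $\S^{[\V]}_{[\W]}$.
\end{remark}

\begin{remark}
Let $M=(M_{p})$ be a log-convex positive sequence with $M_{p}^{1/p}\to\infty$, and put $w^{\lambda}(x)=\sup_{p}M_{0}|x/\lambda|^{p}/M_{p}$. This system is unbounded and satisfies $\cM$. It satisfies $\cN$ if and only if
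\[ (M.2)':\quad M_{p+1}\leq CH^{p}M_{p}\quad\text{for some }C,H\geq1, \]
and it satisfies $\cSq$ if and only if
\[ (M.2):\quad M_{p+q}\leq CH^{p+q}M_{p}M_{q}\quad\text{for some }C,H\geq1; \]
see \cite[Remark 2.5]{NV}. Suppose that $E=\S^{[\W]}_{[\W]}\neq\{0\}$. Condition $(M.2)'$ implies $(1+|x|)^{2d+1}w^{\lambda}(x)\leq Cw^{\mu}(x)$ for $\mu\ll\lambda$. As the weights are radially increasing, $\W\vee\W$ then satisfies $\cN$. On the other hand, taking $\xi=x$ shows that $\cK$ for $(\W,\W)$ is just $\cSq$.

Hence \emph{$E$ is nuclear if and only if $(M.2)'$ holds, while the kernel theorem holds for $E$ if and only if $(M.2)$ does}. For $M_{p}=e^{p^{2}}$ the space is nuclear, yet some $u_{1}\otimes u_{2}$ with $u_{j}\in E'$ has no extension to $E_{12}$. By contrast, $(M.2)'$ suffices for the kernel theorem when the spaces are defined by bounds on derivatives \cite{DNV2}.
\end{remark}

\appendix

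\section{The necessity in Theorem \ref{t:nuclear}$(b)$}\label{app}

The necessity proofs in \cite{DNV1,DNV2,NV} follow Petzsche \cite{Petzsche} and use a biorthogonal system of translates. Here we would need a biorthogonal system of time-frequency shifts, whose existence in a general non-trivial space appears to be open (cf.\ \cite[Section 4]{DN}). We work instead with an almost biorthogonal system and compare determinants, which are unaffected by conjugation with the weights.

We use the following facts \cite[Sections 4.3 and 8.6]{Pietsch}. In a nuclear space, for every $p>0$ and every continuous seminorm there is a larger one such that the canonical mapping between the associated normed spaces has approximation numbers in $\ell^{p}$. In a nuclear $(DF)$-space the analogous statement holds for the normed spaces spanned by bounded disks.

\begin{proof}[Proof of the necessity in Theorem \ref{t:nuclear}$(b)$]
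Let $E=\S^{[\V]}_{[\W]}$ be nuclear. We apply the facts above with $p=1/3$, using regularity in the Roumieu case. For $\kappa\ll\nu$, the inclusion $S:(E\cap X_{\kappa},\|\cdot\|_{\kappa})\to X_{\nu}$ then satisfies $a_{k}(S)\leq Ck^{-3}$. Choose windows with $(\gamma,\check{\psi})_{L^{2}}=1$. By Lemma \ref{l:windows}, we can complete the chain to $\mu\ll\kappa\ll\nu\ll\lambda$ in such a way that
\begin{equation}\label{eq:ends}
\|\pi(z)\gamma\|_{\kappa}\leq Cm^{\mu}(z),\qquad m^{\lambda}(z)|V_{\check{\psi}}\varphi(z)|\leq C\|\varphi\|_{\nu}.
\end{equation}

The function $V_{\check{\psi}}\gamma$ decays rapidly by \eqref{eq:STFT}. Hence there is $R>0$ with
\[ \sum_{z\in R\Z^{2d}\setminus\{0\}}|V_{\check{\psi}}\gamma(z)|\leq\frac{1}{2}. \]
Let $y\in[0,R)^{2d}$, and let $z_{1},\dots,z_{n}$ be distinct points of $y+R\Z^{2d}$. The matrix
\[ G_{kl}=(\pi(z_{l})\gamma,\pi(z_{k})\check{\psi})_{L^{2}} \]
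satisfies $G_{kk}=1$ and $|G_{kl}|=|V_{\check{\psi}}\gamma(z_{k}-z_{l})|$. By Gershgorin's theorem all its eigenvalues have modulus at least $1/2$, so $|\det G|\geq2^{-n}$.

Now put $H_{kl}=m^{\lambda}(z_{k})G_{kl}/m^{\mu}(z_{l})$. As an operator on $\ell^{2}_{n}$, this matrix is the composition of
\[ c\mapsto\sum_{l=1}^{n}c_{l}\frac{\pi(z_{l})\gamma}{m^{\mu}(z_{l})},\qquad S,\qquad\varphi\mapsto\big(m^{\lambda}(z_{k})V_{\check{\psi}}\varphi(z_{k})\big)_{k=1}^{n}. \]
By \eqref{eq:ends}, the first and the last mapping have norm at most $C\sqrt{n}$. The $k$-th singular value of $H$ is therefore at most $Cnk^{-3}$. With $\sigma=m^{\lambda}/m^{\mu}$, we obtain
\[ 2^{-n}\prod_{k=1}^{n}\sigma(z_{k})\leq|\det H|\leq\frac{(Cn)^{n}}{(n!)^{3}}\leq\Big(\frac{Ce^{3}}{n^{2}}\Big)^{n}. \]
Thus $\min_{k}\sigma(z_{k})\leq Cn^{-2}$, with $C$ independent of $n$, $y$, and the points. Arranging any finite subset of $y+R\Z^{2d}$ by decreasing values of $\sigma$, we see that $\sum_{z\in y+R\Z^{2d}}\sigma(z)\leq C$. Integration over $y$ gives $m^{\lambda}/m^{\mu}\in L^{1}(\R^{2d})$, so $\W\vee\V$ satisfies $\cN$.
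\end{proof}

\end{document}
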